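# A short proof that Hurewicz spaces are productively Menger in the Laver model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repovš and Zdomskyy proved that, in the Laver model, the product of a Hurewicz space and a Menger space is Menger whenever it is Lindelöf, and that Hurewicz sets of reals are productively Hurewicz. We give a short proof. Its forcing part concerns a single real and does not mention covering properties. Its topological part is one compactness argument, valid for arbitrary spaces and for both properties at once. The same argument covers the Scheepers property, which answers a question of Kładź-Duda, Szewczak and Zdomskyy.

## 1. Introduction

"Almost all" means "all but finitely many". No separation axioms are assumed. Call a sequence $\langle O_n:n\in\omega\rangle$ of subsets of a space

- a *Menger sequence* if every point lies in infinitely many $O_n$;
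- a *Scheepers sequence* if every finite set of points is contained in infinitely many $O_n$;
- a *Hurewicz sequence* if every point lies in almost all $O_n$.

Let P be one of these three names. A space *has property* P if, for every sequence $\langle\mathcal U_n\rangle$ of open covers, there are finite $\mathcal V_n\subseteq\mathcal U_n$ such that $\langle\bigcup\mathcal V_n\rangle$ is a P sequence. This agrees with the usual definitions: to pass from "some $n$" to "infinitely many $n$", split the sequence of covers into infinitely many subsequences.

The *Laver model* is the extension of a model of GCH by the countable support iteration of Laver forcing of length $\omega_2$ [5].

**Theorem 1.** *In the Laver model, let* P *be the Menger, Scheepers or Hurewicz property. If $X$ is Hurewicz, $Y$ has* P*, and $X\times Y$ is Lindelöf, then $X\times Y$ has* P*.*

Products of subspaces of $2^\omega$ are Lindelöf. So, among subspaces of $2^\omega$, every Hurewicz space is productively Menger, productively Scheepers and productively Hurewicz.

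### Previous work

Repovš and Zdomskyy [7] showed that in the Laver model the product of two Hurewicz sets of reals is Menger. Zdomskyy [11] proved the Hurewicz case of Theorem 1. Repovš and Zdomskyy then proved the Menger case and deduced the Hurewicz case for sets of reals from it [8, Theorem 1.1]. This is the theorem reproved here. (The separate example in [8, Theorem 1.2], in a model of CH, is not our subject.)

The proof in [8], the only earlier one I know, has the following stages.

1. Laver's analysis of names in the whole iteration [5, Lemma 14] attaches finite sets of reals to the nodes of a tree.
2. An argument from [11] moves these finite sets into $X$.
3. Three further claims thin out the sets and the tree until each bounded set of levels yields a compact set.
4. This gives a property $(\dagger)$ of $X$, which implies the Menger case for subspaces of $2^\omega$.
5. A theorem of Szewczak and Tsaban [9, Theorem 4.8] gives the Hurewicz case. A semifilter characterization [10, Theorem 3] gives the Menger case for general spaces.

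### What is new

A *frame* is a sequence $K=\langle K_n:n\in\omega\rangle$ of countable compact subsets of $2^\omega$, possibly empty. A *neighbourhood* of $K$ is a sequence $W=\langle W_n:n\in\omega\rangle$ of clopen sets with $K_n\subseteq W_n$. We separate the forcing from the topology by the following principle.

> **(C)** Suppose that a neighbourhood $W^K$ is assigned to every frame $K$. Then there is a family $\mathcal K$ of at most $\aleph_1$ frames such that, for every finite $E\subseteq2^\omega$, some $K\in\mathcal K$ satisfies $E\subseteq W^K_n$ for almost all $n$.

Section 2 proves (C) in the Laver model. We analyse names only for a single Laver real. Each node then carries one point rather than a finite set, and compactness needs no further thinning. The rest of the iteration is handled by the Laver property.

Section 3 derives Theorem 1 from (C) and $\mathfrak b>\aleph_1$, using only the definitions of the covering properties. Frames need not lie in $X$, because an intersection with a closed set removes the unwanted points. None of the results in stages 1–5 is used.

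The Scheepers case answers [4, Problem 6.3]. Section 4, which is not needed for Theorem 1, shows that the proof also works in the Mathias model. As far as I know, both extensions are new.

Several ideas are borrowed. Taking limits at the nodes of a tree goes back to Laver [5], and Miller and Tsaban [6] applied it to covering properties. Collecting these limits into compact sets, and combining a closing-off argument with $\mathfrak b>\aleph_1$, come from [8] and its predecessors. Splitting the iteration into one step and a tail with the Laver property is familiar from proofs of the consistency of Borel's conjecture. Step 1 of Section 3 adapts the argument of [3, Theorem 5.7].

## 2. The principle (C) holds in the Laver model

### Standard facts

A *Laver tree* is a tree $T\subseteq\omega^{<\omega}$ with a stem such that every $s\in T$ extending the stem has infinitely many immediate successors $s^\frown k$. We use the word *node* only for these $s$, including the stem itself. The subtree of elements comparable with a node $t$ is denoted by $T_t$.

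Let $M_\alpha$ be the model after $\alpha$ steps of the iteration, so that $M_{\omega_2}$ is the Laver model. We use four standard facts; see [1, 2, 5].

**(F1)** The cardinals $\aleph_1$ and $\aleph_2$ are preserved, and CH holds in $M_\alpha$ for $\alpha<\omega_2$. If $\alpha\le\omega_2$ has uncountable cofinality, then every real of $M_\alpha$ lies in some $M_\beta$ with $\beta<\alpha$.

**(F2) Laver property.** Let $\alpha<\omega_2$, let $\langle D_n\rangle\in M_\alpha$ be a sequence of finite sets, and let $d\in M_{\omega_2}$ satisfy $d(n)\in D_n$ for all $n$. Then there is $\langle S_n\rangle\in M_\alpha$ with $d(n)\in S_n\subseteq D_n$ and $|S_n|\le2^n$ for all $n$. (The tail of the iteration is again a Laver iteration [5, Lemma 11], so [1, Theorems 6.3.34 and 7.3.29] apply.)

**(F3) Pure decision.** Given a name for an element of a finite ground model set, every Laver tree has a Laver subtree with the same stem that decides it.

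**(F4) Domination.** If $\ell$ is a Laver real over $M$ and $h:\omega^{<\omega}\to\omega$ is in $M$, then $\ell(n)>h(\ell{\restriction}n)$ for almost all $n$. (In any condition, delete the successors $s^\frown k$ with $k\le h(s)$ at every node $s$.)

By (F1) and (F4), any $\aleph_1$ members of $\omega^\omega$ in the Laver model are eventually dominated by one function. That is, $\mathfrak b>\aleph_1$.

We identify clopen sets with their finite codes, and code a frame by enumerating its terms. Thus frames and neighbourhoods are coded by reals. The statement that an enumerated countable set is closed is $\Pi^1_1$, so being a code for a frame is absolute between our models.

### Capturing a real

Say that $x\in2^\omega$ is *captured over $M$* by a frame $K\in M$ if, for every neighbourhood $W\in M$ of $K$, we have $x\in W_n$ for almost all $n$.

For a finite binary string $\sigma$, let $[\sigma]$ be the set of its extensions in $2^\omega$. A sequence of strings *converges* to $a\in2^\omega$ if each finite initial segment of $a$ is extended by almost all of them.

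**Lemma 2.** *If $\ell$ is a Laver real over $M$, then every $z\in2^\omega\cap M[\ell]$ is captured over $M$.*

*Proof.* Work in $M$, with a name $\dot z$ for an element of $2^\omega$ and an arbitrary Laver tree. It suffices to find a Laver subtree $T$ and a frame $K$ such that $T$ forces that $K$ captures $\dot z$.

Prune the tree level by level, starting at the stem. At a node $s$, do two things.

- For each successor $t=s^\frown k$, use (F3) to shrink the subtree with stem $t$, keeping that stem, so that it decides $\dot z{\restriction}k$. Call the decided string $\sigma_t$.
- By compactness of $2^\omega$, choose infinitely many successors along which the strings $\sigma_{s^\frown k}$ converge to a point $a_s$. Discard the other successors.

Later stages do not change the successors of $s$, so the result is a Laver tree $T$. For every node $t$ other than the stem, $T_t$ forces $\sigma_t\subseteq\dot z$. Moreover,
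$$\sigma_t\subseteq a_u\quad\text{for every node }u\supseteq t.\tag{1}$$
Indeed, $T_{u^\frown k}\subseteq T_t$, so all the strings $\sigma_{u^\frown k}$ are compatible with $\sigma_t$, and they converge to $a_u$. Put
$$K_n=\{a_s: s\text{ is a node of }T,\ |s|\le n\}.$$

*The countable set $K_n$ is compact.* Let $u_0,u_1,\dots$ be nodes of length at most $n$. Let $s$ be a longest node such that $s\subseteq u_j$ for infinitely many $j$. Passing to a subsequence, we may assume that either $u_j=s$ for all $j$, or $u_j\supseteq s^\frown k_j$ for all $j$. In the second case $k_j\to\infty$ by the maximality of $s$, and $a_{u_j}\supseteq\sigma_{s^\frown k_j}$ by (1). In both cases $a_{u_j}\to a_s\in K_n$.

*$T$ forces that $K$ captures $\dot z$.* Let $W\in M$ be a neighbourhood of $K$. For each node $s$ we have $a_s\in W_{|s|}$. So we can choose $h(s)$ such that $[\sigma_{s^\frown k}]\subseteq W_{|s|}$ for all successors $s^\frown k$ with $k>h(s)$. If $T$ is in the generic filter, then $\ell$ is a branch of $T$, and (F4) gives
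$$z\in[\sigma_{\ell\restriction(n+1)}]\subseteq W_n$$
for almost all $n$. ∎

**Lemma 3.** *For every $\alpha<\omega_2$, every $x\in2^\omega$ in the Laver model is captured over $M_\alpha$.*

*Proof.* Write $M_{\alpha+1}=M_\alpha[\ell]$. Apply (F2) over $M_{\alpha+1}$ to the function $d(n)=x{\restriction}\ell(n)$. List the strings in $S_0$, then those in $S_1$, and so on, extending each string by zeros. This gives a point $z=\langle z_i:i\in\omega\rangle\in(2^\omega)^\omega$ in $M_\alpha[\ell]$ such that
$$\text{for every $n$ there is $i<2^{n+1}$ with }\ x{\restriction}\ell(n)=z_i{\restriction}\ell(n).\tag{2}$$

Lemma 2 applies equally to the Cantor space $(2^\omega)^\omega=2^{\omega\times\omega}$. So some frame $L\in M_\alpha$ in that space captures $z$ over $M_\alpha$. Let $\pi_i:(2^\omega)^\omega\to2^\omega$ be the projections, and define a frame $K\in M_\alpha$ by
$$K_n=\bigcup_{i<2^{n+1}}\pi_i[L_n].$$

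Let $W\in M_\alpha$ be a neighbourhood of $K$. The sets $\bigcap_{i<2^{n+1}}\pi_i^{-1}[W_n]$ form a neighbourhood of $L$ in $M_\alpha$. Hence, for almost all $n$, we have $z_i\in W_n$ for all $i<2^{n+1}$. By (F4), for almost all $n$, membership in the clopen set $W_n$ depends only on the first $\ell(n)$ coordinates. Now (2) gives $x\in W_n$ for almost all $n$. ∎

**Proposition 4.** (C) *holds in the Laver model.*

*Proof.* Let $K\mapsto W^K$ be given. For $\beta<\omega_2$, the model $M_\beta$ has only $\aleph_1$ frames, so their assigned neighbourhoods all lie in some $M_{\beta'}$ with $\beta'<\omega_2$. Choose $\alpha<\omega_2$ of cofinality $\omega_1$ closed under $\beta\mapsto\beta'$. Let $\mathcal K$ be the set of frames of $M_\alpha$. By (F1), $|\mathcal K|=\aleph_1$ and $W^K\in M_\alpha$ for all $K\in\mathcal K$.

Given a finite $E\subseteq2^\omega$, use Lemma 3 to capture each point of $E$ over $M_\alpha$. Let $K\in\mathcal K$ be the termwise union of the finitely many frames used. Then $W^K\in M_\alpha$ is a neighbourhood of each of them, so $E\subseteq W^K_n$ for almost all $n$. ∎

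## 3. Products

The following proposition, which involves no forcing, completes the proof of Theorem 1.

**Proposition 5.** *Assume* (C) *and $\mathfrak b>\aleph_1$. If $X$ is Hurewicz, $Y$ has* P*, and $X\times Y$ is Lindelöf, then $X\times Y$ has* P*.*

*Proof.* We may assume that $X$ and $Y$ are nonempty. Let $\langle\mathcal U_n\rangle$ be a sequence of open covers of $X\times Y$. Partition $\omega$ into infinite sets $I_n$. By the Lindelöf property, $\mathcal U_n$ is refined by a cover $\{A_i\times B_i:i\in I_n\}$ consisting of open rectangles. Put
$$R_n(k)=\bigcup\{A_i\times B_i:i\in I_n,\ i<k\}.$$
It suffices to find $g\in\omega^\omega$ such that $\langle R_n(g(n))\rangle$ is a P sequence in $X\times Y$.

Identify subsets of $\omega$ with points of $2^\omega$. For $x\in X$ let $\hat x=\{i:x\in A_i\}$. Call $a\subseteq\omega$ *good* if $\{B_i:i\in a\cap I_n\}$ covers $Y$ for every $n$, and *bad* otherwise. Every $\hat x$ is good, and so are its supersets. Thus a bad set contains no $\hat x$. In other words,
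$$\text{if $a$ is bad, then $\{A_i:i\notin a\}$ covers $X$.}\tag{3}$$

In Steps 1–3 we fix a frame $K$ and assign a neighbourhood to it.

**Step 1: the Hurewicz property of $X$ removes the bad points.** Let $b_0,b_1,\dots$ list the bad set $\emptyset$ and all bad members of $\bigcup_nK_n$, each infinitely often. Apply the Hurewicz property to the covers $\{A_i:i\notin b_j\}$ given by (3). We obtain finite sets $F_j\subseteq\omega\setminus b_j$ such that each $\hat x$ meets almost all $F_j$. The sets
$$C_n=\{a\subseteq\omega: a\cap F_j\ne\emptyset\text{ for all }j\ge n\}$$
are closed, and each $\hat x$ lies in almost all of them. No $b_j$ lies in $C_n$, because it is also listed with an index at least $n$. Hence $L_n=K_n\cap C_n$ is compact and consists of good sets.

**Step 2: the good points give covers of $Y$.** Put
$$O_n(k)=\bigcap_{a\in L_n}\ \bigcup\{B_i:i\in a\cap I_n,\ i<k\},$$
where an empty intersection means $Y$. This set is open, because $a\cap k$ takes only finitely many values.

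For fixed $n$, the sets $O_n(k)$ increase with $k$ and cover $Y$. Indeed, let $y\in Y$. Since all members of $L_n$ are good, the open sets $\{a:i\in a\}$, for $i\in I_n$ with $y\in B_i$, cover $L_n$. By compactness, those with $i$ below some $k$ suffice, and then $y\in O_n(k)$.

Since $Y$ has P, there is $f^K\in\omega^\omega$ such that the sets $O^K_n=O_n(f^K(n))$ form a P sequence in $Y$.

**Step 3: the neighbourhood.** Let $N_n$ be the open set of points of $2^\omega$ that agree below $f^K(n)$ with some member of $L_n$. Then
$$\hat x\in N_n\quad\Longrightarrow\quad\{x\}\times O^K_n\subseteq R_n(f^K(n)).\tag{4}$$
To see this, suppose that $\hat x$ agrees with $a\in L_n$ below $f^K(n)$, and let $y\in O_n^K$. There is $i\in a\cap I_n$ below $f^K(n)$ with $y\in B_i$. Then $i\in\hat x$, so $(x,y)\in A_i\times B_i$.

The open set $N_n\cup(2^\omega\setminus C_n)$ contains the compact set $K_n$. Choose a clopen set $W^K_n$ between them. Each $\hat x$ lies in almost all $C_n$, so
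$$\hat x\in W^K_n\text{ for almost all }n\quad\Longrightarrow\quad\hat x\in N_n\text{ for almost all }n.\tag{5}$$

**Conclusion.** Apply (C) to the assignment $K\mapsto W^K$ to get a family $\mathcal K$. Since $\mathfrak b>\aleph_1$, some $g\in\omega^\omega$ eventually dominates $f^K$ for every $K\in\mathcal K$.

Let $E\subseteq X$ be finite, and take $K\in\mathcal K$ as in (C) for the set $\{\hat x:x\in E\}$. By (5) and (4),
$$E\times O^K_n\subseteq R_n(g(n))\quad\text{for almost all }n.$$
So, for any finite $D\subseteq Y$, we have $E\times D\subseteq R_n(g(n))$ for all but finitely many of those $n$ with $D\subseteq O^K_n$. Since $\langle O^K_n\rangle$ is a P sequence in $Y$, it follows that $\langle R_n(g(n))\rangle$ is a P sequence in $X\times Y$. ∎

## 4. The Mathias model

**Corollary 6.** *Theorem 1 also holds after the countable support iteration of Mathias forcing of length $\omega_2$ over a model of GCH.*

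*Proof.* Facts (F1)–(F3) are equally standard for Mathias forcing; see [1, Section 7.4] and [2]. Identify subsets of $\omega$ with their increasing enumerations. For (F4), extend a given condition $(r,A)$ to $(r,B)$ so that each $k\in B$ exceeds $h(r\cup s)$ for all $s\subseteq B\cap k$.

Only the construction of $T$ in Lemma 2 has to change. Given $(r,A)$, we choose an infinite $B\subseteq A$. The nodes will be the sets $t=r\cup s$ with $s\subseteq B$ finite, and $T_t$ will be the condition $(t,\{k\in B:k>\max t\})$.

Choose the elements of $B$ one at a time. After $k$ is chosen, there are finitely many nodes $t$ with maximum $k$. Use pure decision to shrink the remaining reservoir so that, for each such $t$, the condition with stem $t$ decides $\dot z{\restriction}k$, say as $\sigma_t$. Once $B$ is built, diagonalize over its countably many nodes, shrinking $B$ so that for every node $t$ the strings $\sigma_{t\cup\{k\}}$ converge as $k\to\infty$ in $B$.

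The proof of Lemma 2 from (1) onwards, and the proofs of Lemma 3 and Propositions 4 and 5, now apply unchanged. ∎
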